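\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}
\title{A rigidity lemma and $k$-tuplets in words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g(n,k,\ell)$ be the least $g$ such that every word of length $n$ over
$\ell$ letters contains $k$ disjoint identical subwords covering all but $g$
positions. Axenovich, Person and Puzynina used a regularity lemma to prove
that $g(n,k,\ell)=o(n)$ for $\ell\le k$, saving a power of $\log n$. We show
that no proof of their theorem can save a power of $n$: for every $k\ge3$,
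\[ g(n,k,k)=n^{1-o(1)}. \]
We also show that their condition on the alphabet is necessary for every $k$:
if $\ell>k$, then $g(n,k,\ell)=\Theta(n)$. Both results rest on a rigidity
lemma for words.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{subword} of a word $S$ is obtained by deleting some of its letters,
and a \emph{factor} is a subword occupying consecutive positions. A
\emph{$k$-tuplet} in $S$ consists of $k$ identical subwords on pairwise
disjoint sets of positions; for $k=2$ one speaks of \emph{twins}. For
instance, in $S=010201212$ each of the sets $\{1,2,4\}$, $\{3,6,7\}$,
$\{5,8,9\}$ carries the word $012$. Let $f(n,k,\ell)$ be the largest $m$ such
that every word of length $n$ over $\ell$ letters contains $k$ disjoint
identical subwords of length $m$, and put
\[ g(n,k,\ell)=n-kf(n,k,\ell). \]
This is the number of letters that must be left out in the worst case.
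Throughout, $k$ and $\ell$ are fixed and $n$ grows.

Suppose that $\ell=k$ and that $S$ is a concatenation of many factors of equal
length, each containing all letters equally often. Let the $j$th subword take,
from the $i$th factor, all occurrences of the letter $i-j\pmod k$. After
trimming the two ends, this is a $k$-tuplet covering almost all of $S$.
Axenovich, Person and Puzynina~\cite{APP} combined a construction of this kind
with their regularity lemma for words, and proved that
\begin{equation}\label{eq:APP}
 g(n,k,\ell)=O\Bigl(n\Bigl(\frac{(\log\log n)^2}{\log n}\Bigr)^{1/3}\Bigr)
 \qquad\text{whenever }\ell\le k .
\end{equation}
Two questions arise. Is the weak error term an artefact of the regularity
method? Is the condition $\ell\le k$ needed?

The known results on the first question are far from~\eqref{eq:APP}. For
binary twins, the bound $g(n,2,2)=\Omega(\log n)$ from~\cite{APP} was raised
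to $\Omega(n^{1/3})$ by Bukh; see~\cite{BR,GPR}. In a random word with
$\ell\le k$ it is enough to leave out $O(n^{2/3}\sqrt{\log n})$ letters, as
shown by Dudek, Grytczuk and Ruci\'nski~\cite{DGR}, and He and Post~\cite{HP}
proved that two letters are enough for twins in almost all binary words.
Nevertheless, we prove that the exponent of $n$ in~\eqref{eq:APP} cannot be
lowered.

\begin{theorem}\label{thm:main}
For every $k\ge3$, every $\eps>0$ and all sufficiently large $n$,
\[ g(n,k,k)\ge n^{1-\eps}. \]
\end{theorem}

The proof has two parts. First we construct words that are rigid: in any
$k$-tuplet covering nearly everything, each of the $k$ subwords must locally
take all occurrences of one letter, as in the construction above. The subwords
then advance at the same speed. Next we insert long runs of zeros into a rigid
word, at many scales. Reading from the left, we find that the first $k-1$
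subwords stay close together, and reading from the right, that the last $k-1$
do. Since $k\ge3$, all of them meet in each of the longest runs. This cuts the
word into independent pieces, to which the same argument applies.

Rigidity also answers the second question. The first moment argument
of~\cite{APP} gives $g(n,k,\ell)=\Theta(n)$ when $\ell>k^{k/(k-1)}$, a
quantity equal to $k+(1+o(1))\ln k$ for large $k$. Bukh and Zhou~\cite{BZ}
refined that argument to cover twins over four letters, and left the case of
three letters open.

\begin{theorem}\label{thm:large}
For all $\ell>k\ge2$ there is $c>0$ such that $g(n,k,\ell)\ge cn$ for all
sufficiently large $n$. Hence $kf(n,k,\ell)=n-o(n)$ if and only if $\ell\le k$.
\end{theorem}

Finally, three letters force a polynomial loss, however large $k$ is.

\begin{theorem}\label{thm:small}
For all $k\ge2$ and $\ell\ge3$ we have
$g(n,k,\ell)\ge\frac12\,n^{1/\log_2(4k+2)}$.
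\end{theorem}

Section~\ref{sec:rigid} is devoted to the rigidity lemma.
Theorems~\ref{thm:main}, \ref{thm:large} and~\ref{thm:small} are proved in
Sections~\ref{sec:main}, \ref{sec:large} and~\ref{sec:small}, respectively.

\section{Definitions and Rigidity Lemma for Words}\label{sec:rigid}

Our alphabet is $\mathbb Z_\ell$, and $|S|_z$ is the number of occurrences of
the letter $z$ in $S$. We describe a $k$-tuplet in $S$ by the common value $U$
of its subwords, called the \emph{root}, and by increasing maps
$\pi_1,\dots,\pi_k$, where $\pi_j(x)$ is the position in $S$ of the $x$th
letter of the $j$th subword. We call that subword \emph{copy $j$}. As
in~\cite{BZ}, sorting the $k$ numbers $\pi_j(x)$ for each $x$ keeps the maps
increasing, so we always assume that
\[ \pi_1(x)<\pi_2(x)<\dots<\pi_k(x)\qquad\text{for all }x. \]
A letter of $S$ that belongs to no copy is \emph{missed}.

\begin{definition}[Split factor]
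A factor of $S$ is \emph{split} by a $k$-tuplet if none of its letters is
missed and no copy takes two different letters of the alphabet from it.
\end{definition}

If $\ell>k$, a factor containing all $\ell$ letters cannot be split. If
$\ell=k$ and such a factor is split, then each copy takes all occurrences of
one letter, and different copies take different letters.

\begin{theorem}[Rigidity Lemma for Words]\label{thm:rigid}
Let $k\ge2$, $\ell\ge\max\{k,3\}$ and $0<\tau<1/2$. There are
$\eta\in(0,\tau)$, positive integers $P$ and $m_*$, and words $H_0,H_1,\dots$
over $\mathbb Z_\ell$, called blocks, with the following properties.
\begin{enumerate}
\item[(a)] For all $v$ and $z$ we have $(1-\tau)P\le|H_v|_z\le(1+\tau)P$. If
$\ell=k$, then also $|H_v|_z\equiv1\pmod k$.
\item[(b)] Let $v\ge0$, $m\ge m_*$ and
\[ S=0^{p_0}H_v\,0^{p_1}H_{v+1}\cdots H_{v+m-1}\,0^{p_m}, \]
where at most $\eta m$ of the exponents $p_i$ are nonzero. If a $k$-tuplet in
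$S$ misses at most $\eta m$ letters in the $m$ blocks altogether, then it
splits all but at most $\tau m$ of these blocks.
\end{enumerate}
\end{theorem}

The idea is to count degrees of freedom. Our word consists of runs of random
lengths. To cover these runs exactly, a $k$-tuplet needs about as many free
parameters as there are runs, and only two kinds of local behaviour supply
that many. Either all copies move from run to run together, or one copy moves
while keeping its letter. A few isolated letters will exclude the first kind.

\subsection*{The construction}
Put $\gamma=\tau/(12k\ell)$. Choose an even $r$ so large that $h=2^r$ and the
integer $R=(h-1)/3$ satisfy $R\ge e^3/\gamma^2$. For $0\le\nu\le r$ let
$w_\nu=(4k^2h)^\nu$. The \emph{weight} of an integer $i\ge0$ is
$\phi(i)=w_\nu$, where $2^\nu=\gcd(i,h)$. Put
\[ \Phi=\phi(1)+\dots+\phi(h),\qquad \eta=\frac{\gamma}{2w_r}. \]
Let $L$ be an integer that is large in terms of all these numbers, and let
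$P=L^{w_r}$.

Start with an infinite word made of \emph{runs} numbered $0,1,2,\dots$, each a
power of one letter. For $u\ge0$ and $0\le i\le h$, the letter of run $uh+i$ is
\[ u+(i\bmod3)\in\mathbb Z_\ell . \]
This is consistent because $h\equiv1\pmod3$. The runs $0,h,2h,\dots$ are
called \emph{posts}. The length $x_i$ of run $i$ is an integer in
$\bigl((1-\tau)L^{\phi(i)},L^{\phi(i)}\bigr]$, congruent modulo $k$ to $1$ for
a post and to $0$ otherwise. There are at least $\tau L^{\phi(i)}/(2k)$
choices for $x_i$.

The part of the word strictly between runs $uh$ and $(u+1)h$ is \emph{gap
$u$}. It receives a \emph{label} $\lambda_u\in\{0,\dots,R-1\}$ and $\ell$
additional letters, called \emph{markers}. Writing $i=uh+3\lambda_u$, we insert
\begin{itemize}
\item one occurrence of each letter other than $u$ and $u+1$ after run $i$;
\item one occurrence of $u$ after run $i+1$;
\item one occurrence of $u+1$ after run $i+2$.
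\end{itemize}
Markers are not counted as runs. Each gap has exactly one marker of each
letter. Each marker differs from the letters of the two runs between which it
lies, and its place in the gap determines the label.

Let $G_u$ be run $uh$ followed by gap $u$, and let
\[ H_v=G_{\ell v}G_{\ell v+1}\cdots G_{\ell v+\ell-1}. \]
Each letter occurs in $H_v$ in one post, in $\ell$ markers, and in other runs
of total length at most $hL^{w_{r-1}}$. So (a) holds for every choice of
lengths and labels. It remains to make a choice for which (b) holds.

\begin{definition}[Window, tight tuplet]
A \emph{window of size $t$} is a factor consisting of $t$ consecutive gaps and
the $t+1$ posts around them. A \emph{variant} of it is obtained by declaring
at most $\eta t$ posts \emph{free} and changing their lengths to arbitrary
nonnegative integers. A $k$-tuplet in a variant is \emph{tight} if it misses
at most $\eta t$ letters outside the free posts.
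\end{definition}

Inside a window we renumber the runs as $0,\dots,ht$; this preserves their
weights. We write $\one=(1,\dots,1)\in\mathbb Z^k$. The next notion is a
weighted version, for $k$ copies, of the nest-free graph of twins studied by
Grytczuk, Pawlik and Ruci\'nski~\cite{GPR}.

\begin{definition}[Chain of a tuplet]
A \emph{cell} is a vector $\bi=(i_1,\dots,i_k)$ of indices of runs that all
have the same letter. Its weight is $\phi(\bi)=\min_j\phi(i_j)$. Given a
$k$-tuplet in a variant, the \emph{multiplicity} of $\bi$ is the number of $x$
such that $\pi_j(x)$ lies in run $i_j$ for every $j$. The \emph{chain} $\cC$
of the tuplet consists of $\zero$, $ht\one$ and all cells of positive
multiplicity. Its weight $\phi(\cC)$ is the total weight of its cells other
than $\zero$.
\end{definition}

Since the maps $\pi_j$ are increasing, $\cC$ is totally ordered
coordinatewise. For the same reason, the following holds.
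\begin{enumerate}
\item[$(*)$] Let $\bi<\bi'$ be cells of $\cC$. If $\pi_j(x)$ lies strictly
between runs $i_j$ and $i'_j$ for some $j$, then for every $j'$ the position
$\pi_{j'}(x)$ lies in run $i_{j'}$, in run $i'_{j'}$, or between them.
\end{enumerate}

We first choose the lengths and labels. Property (ii) below, and the use of
the local lemma to obtain such a property in all windows, come from the work
of Haeupler and Shahrasbi on synchronization strings~\cite{HS}.

\begin{lemma}\label{lem:generic}
There are $t_0$ and a choice of lengths and labels such that every window of
size $t\ge t_0$ has the following properties.
\begin{enumerate}
\item[(i)] Every tight $k$-tuplet in every variant of the window satisfies
$\phi(\cC)\ge(\Phi-\gamma)t$.
\item[(ii)] If $u_1<\dots<u_p$ and $u'_1<\dots<u'_p$ are gaps of the window
with $u_i<u'_i$ and $\lambda_{u_i}=\lambda_{u'_i}$ for all $i$, then
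$p<\gamma t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all lengths and labels independently and uniformly, and fix a window of
size $t$. Suppose that some tight tuplet violates (i). Then the original
lengths $x_0,\dots,x_{ht}$ are determined by the following data.
\begin{itemize}
\item The set of free posts and their original lengths. There are at most
$2^{t+1}L^{w_r\eta t}=2^{t+1}L^{\gamma t/2}$ possibilities.
\item The chain $\cC$. It is a subset of a monotone lattice path with $kht$
edges, so there are at most $(2k)^{kht}$ possibilities.
\item The multiplicities of those cells of $\cC$ that involve a run which is
not free. Free posts have the largest weight, so in such a cell $\bi$ the
least weight is attained by a run which is not free. Hence the multiplicity is
at most $L^{\phi(\bi)}$. Allowing for the cell $\zero$, there are at most
$2^{kht+1}L^{(\Phi-\gamma)t+w_r}$ possibilities.
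\item For each run which is not free, the number of its positions that are
either missed or of the form $\pi_j(x)$ with some $\pi_{j'}(x)$ a marker.
These numbers add up to at most $\eta t+(k-1)\ell t\le k\ell t$, so there are
at most $2^{k\ell t+ht+1}$ possibilities.
\end{itemize}
Indeed, if run $i$ is not free, then $x_i$ is the number in the last item plus
the sum of the multiplicities of the cells $\bi$, each counted
$|\{j:i_j=i\}|$ times.

The total number of vectors $(x_0,\dots,x_{ht})$ is at least
$(\tau/2k)^{ht+1}L^{\Phi t+w_r}$. So (i) fails with probability at most
$K^tL^{-\gamma t/2}$, where $K$ depends on neither $L$ nor $t$. Since $L$ is
large, this is at most $e^{-\gamma t}$.

For (ii), let $p=\lceil\gamma t\rceil$. Exposing the labels from left to
right, we see that $p$ given equalities $\lambda_{u_i}=\lambda_{u_i'}$ hold
with probability $R^{-p}$. So (ii) fails with probability at most
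\[ \binom tp^2R^{-p}\le\Bigl(\frac{e^2}{\gamma^2R}\Bigr)^p\le e^{-\gamma t}. \]

The Lov\'asz Local Lemma~\cite{AS} states that finitely many events $A$ can be
avoided simultaneously if there are numbers $z_A\in(0,1)$ with
$\Pr(A)\le z_A\prod_{A'}(1-z_{A'})$, where $A'$ ranges over the neighbours of
$A$ in a dependency graph. Assign $z_t=e^{-\gamma t/2}$ to the failure of a
window of size $t\ge t_0$. Such a window shares random variables with at most
$t+t'+1$ windows of size $t'$, and for large $t_0$,
\[ z_t\prod_{t'\ge t_0}(1-z_{t'})^{t+t'+1}\ge e^{-3\gamma t/4}\ge2e^{-\gamma t}. \]
Thus any finite set of windows can be handled. Each variable has finitely many
values, so by compactness all windows can be handled at once.
\end{proof}

Next we bound the weight of a chain from above.

\begin{definition}[Step]
Consider the cells of $\cC$ all of whose coordinates are posts. A \emph{step}
is a pair $\bp<\bp'$ of consecutive such cells. Its \emph{size} is
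$\sum_j(p'_j-p_j)/h$, and its weight is the total weight of the cells
$\bi\in\cC$ with $\bp<\bi\le\bp'$. The step is
\begin{itemize}
\item \emph{single} if it has size $k$ and only one coordinate changes;
\item \emph{complete} if $\bp'=\bp+h\one$ and $\bp+i\one\in\cC$ for all
$0\le i\le h$;
\item \emph{bad} otherwise.
\end{itemize}
\end{definition}

The sizes of the steps add up to $kt$, and their weights add up to $\phi(\cC)$.

\begin{lemma}\label{lem:steps}
A step of size $A$ has weight at most $\Phi A/k$. If it is bad, it has weight
at most $(\Phi-1)A/k$.
\end{lemma}

\begin{proof}
The nonnegative integers $(p'_j-p_j)/h$ are congruent to each other modulo
$\ell$. Thus either all are positive or all are multiples of $\ell$. As
$\ell\ge k$, we get $A\ge k$, with equality only if the step is single or
$\bp'=\bp+h\one$.

Suppose that $A>k$. At most $Ah$ cells contribute to the weight, and all
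except $\bp'$ have weight at most $w_{r-1}$. So the weight is at most
\[ w_r+Ahw_{r-1}\le\frac Ak\,w_r\Bigl(\frac k{k+1}+\frac1{4k}\Bigr)
   \le\frac Ak\,w_r\le\frac Ak(\Phi-1). \]

Suppose that the step is single. All its cells have the same letter, since
some coordinate is constant. The moving coordinate ranges over $\ell h$
consecutive runs, and in each residue class modulo $h$ exactly one of these
runs has that letter. So the weight is at most $\Phi$.

Finally, let $\bp'=\bp+h\one$. For $0\le i\le h$ the runs $p_j+i$ all have the
same letter and the weight $\phi(i)$; we call $i$ their \emph{offset}. We
prove the following by induction on $\nu\le r$: if $0\le i<h$ and
$2^\nu\mid i$, then the cells of $\cC$ strictly between $\bp+i\one$ and
$\bp+(i+2^\nu)\one$ have total weight at most
$\sum_{i<i'<i+2^\nu}\phi(i')$, with equality only if $\cC$ contains
$\bp+i'\one$ for all these $i'$.

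For $\nu=0$ there are no such cells, because the offsets $i$ and $i+1$ have
different letters. Let $\nu\ge1$. If the midpoint $\bp+(i+2^{\nu-1})\one$
belongs to $\cC$, then every cell of $\cC$ is comparable with it, and we apply
induction to the two halves. Suppose it does not. The offsets $i$,
$i+2^{\nu-1}$, $i+2^\nu$ are distinct modulo $3$, so they have three different
letters. Every cell under consideration therefore has a coordinate with some
other offset, and so has weight at most $w_{\nu-1}/(4k^2h)$. There are at most
$kh$ such cells, and their total weight is less than
$w_{\nu-1}=\phi(i+2^{\nu-1})$. This completes the induction.

Taking $\nu=r$ and adding the weight of $\bp'$, we see that the step has
weight at most $\Phi$, with equality only if it is complete. Weights are
integers, so the lemma follows.
\end{proof}

\begin{proof}[Proof of the Rigidity Lemma for Words]
Choose the lengths and labels by Lemma~\ref{lem:generic}, and let
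$m_*\ge\max\{t_0,2/\eta\}$. Every block begins with a post of zeros. Hence the
word $S$ in (b) is a variant of a window of size $t=\ell m$, with at most
$\eta m+1\le\eta t$ free posts, the last post being one of them. The given
tuplet is tight. By Lemmas~\ref{lem:generic}(i) and~\ref{lem:steps}, its bad
steps have total size at most $k\gamma t$.

Say that copy $j$ \emph{crosses} gap $u$ in the step $\bp<\bp'$ if
$p_j\le uh<p'_j$. Each copy crosses each gap in exactly one step, and a step
of size $A$ accounts for $A$ crossings. Call a complete step \emph{marked} if
some copy takes a marker from the gap that it crosses in this step.

Consider a marked step, and let $\pi_j(x)$ be such a marker, lying between
runs $p_j+i$ and $p_j+i+1$. Its letter differs from the letters of both runs.
Applying $(*)$ to $\bp+i\one$ and $\bp+(i+1)\one$, we see that every
$\pi_{j'}(x)$ is a marker between runs $p_{j'}+i$ and $p_{j'}+i+1$. So the
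gaps $u$ and $u'$ crossed by copies $1$ and $2$ have the same label. Moreover
$u<u'$, since $\pi_1(x)<\pi_2(x)$ and a gap has only one marker of each
letter. Both $u$ and $u'$ increase strictly from one marked step to the next.
By Lemma~\ref{lem:generic}(ii), there are fewer than $\gamma t$ marked steps.

Call $G_u$ \emph{calm} if its post is not free, none of its letters is missed,
and no copy crosses gap $u$ in a bad or marked step. The number of $G_u$ that
are not calm is at most $2\eta t+2k\gamma t\le3k\gamma t$.

If copy $j$ moves in a single step $\bp<\bp'$, then by $(*)$ it takes only the
letter of $\bp$ between runs $p_j$ and $p_j'$. We call this the letter of the
step. If $G_u$ is calm, each of its markers is taken by a copy that crosses
gap $u$ in a single step. The markers are $\ell\ge k$ different letters, so
all $k$ copies cross gap $u$ in single steps.

Now let $G_{u-1}$ and $G_u$ both be calm, and fix $j$. Either copy $j$ crosses
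the two gaps in the same single step, or it crosses them in two single steps
that respectively end and begin with $j$th coordinate $uh$. In the latter case
both steps have the letter of run $uh$. In either case the two crossings have
the same letter, and copy $j$ takes no other letter from the two gaps or from
the post between them.

Consequently a block is split if the $\ell$ words $G_u$ that form it, and the
one preceding them, are calm. This fails for at most
$1+2\cdot3k\gamma t=1+\tau m/2\le\tau m$ blocks.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section $\ell=k\ge3$. We begin with a claim describing, in the limit,
how $k$ copies pass a long run of zeros surrounded by split blocks. The
function $q$ stands for the density of zeros in the root, and $a_j$ and $b_j$
for the progress of copy $j$ along the root just before and just after the run.

\begin{claim}\label{claim:run}
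Let $q\colon\mathbb R\to[0,1]$ be measurable and $M>0$. Let
$a_1\ge\dots\ge a_k$ and $b_1\ge\dots\ge b_k$ satisfy $a_1-a_k\le M$ and
$b_1-b_k\le M$. Suppose that
\begin{gather}
 a_j\le b_j,\qquad \sum_{j=1}^k(b_j-a_j)=1,\qquad
 q=1\text{ a.e.\ on each }[a_j,b_j],\label{eq:run}\\
 \sum_{j=1}^kq(a_j-t)=1=\sum_{j=1}^kq(b_j+t)
 \qquad\text{for a.e.\ }t\in(0,4M).\label{eq:flat}
\end{gather}
If $a_1-a_{k-1}\le1/(16k)$, then $b_1=b_2$ and $b_1-b_{k-1}\le a_1-a_2$.
\end{claim}

\begin{proof}
Put $\sigma=a_1-a_{k-1}$ and $\rho=a_{k-2}-a_{k-1}\le\sigma$. Call an interval
\emph{full} if $q=1$ a.e.\ on it, and \emph{empty} if $q=0$ a.e.\ on it. We
make two observations.

(F) \emph{A full interval $[\alpha,\beta]\subseteq[a_k-M,a_{k-2}]$ has length
at most $\rho$.} Otherwise $(a_{k-2}-\beta,\,a_{k-1}-\alpha)$ is a nonempty
subinterval of $(0,2M)$. For $t$ in it, both $a_{k-2}-t$ and $a_{k-1}-t$ lie
in $[\alpha,\beta]$, contrary to~\eqref{eq:flat}.

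(E) \emph{An empty interval $[\alpha,\beta]\subseteq[a_k,a_1]$ has length at
most $\sigma+\rho$.} Otherwise $(a_1-\beta,\,a_{k-1}-\alpha)$ is a subinterval
of $(0,M)$ of length greater than $\rho$. For $t$ in it, the points
$a_1-t,\dots,a_{k-1}-t$ lie in $[\alpha,\beta]$, so $q(a_k-t)=1$ a.e.\
by~\eqref{eq:flat}. This contradicts (F).

One of the full intervals $[a_j,b_j]$ has length at least $1/k$. By (F), its
part to the left of $a_1$ has length at most $\rho+(a_1-a_{k-2})=\sigma$. As
$b_1\ge b_j$, we obtain
\begin{equation}\label{eq:long}
 b_1-a_1\ge\frac1k-\sigma>8\sigma .
\end{equation}
Consider the full interval $J=[\max\{a_1,b_{k-1}\},b_1]$. While $b_{k-1}+t$
runs through $J$, the point $b_k+t$ runs through a translate
$J'\subseteq[a_k,b_1]$ of $J$, which is empty by~\eqref{eq:flat}. If $J$ has
positive length, then $J'\subseteq[a_k,a_1]$, because $[a_1,b_1]$ is full. So
by (E) the length of $J$ is at most $\sigma+\rho$. In view of~\eqref{eq:long},
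this gives $b_{k-1}>a_1$ and
\[ \theta:=b_1-b_{k-1}\le\sigma+\rho\le2\sigma . \]
In particular, $[a_{k-1},b_1]=[a_{k-1},b_{k-1}]\cup[a_1,b_1]$ is full.

Let $k\ge4$. If $a_2>a_{k-1}$, then $a_1-t$ and $a_2-t$ both lie in this full
interval for small $t>0$. If $b_2<b_1$, the same holds for $b_2+t$ and
$b_3+t$. Both cases contradict~\eqref{eq:flat}. Hence $b_1=b_2$ and
$a_2=a_{k-1}$, so $\rho=0$ and $\theta\le\sigma=a_1-a_2$, as required.

Let $k=3$. We must show that $\theta=0$, so suppose that $\theta>0$. Translate
so that $(b_1,b_2,b_3)=(0,-\theta,-\Delta)$. Since $J'$ begins at $b_3$ and
lies to the left of $a_1$, inequality~\eqref{eq:long} gives
$\Delta\ge-a_1>4\theta$. Thus $[-4\theta,0]$ is full. For $y\in(0,\theta)$
write $q_{i,j}=q(y+i\Delta-j\theta)$. For almost every $y$ we have
$q_{0,1}=q_{0,2}=1$ and, by~\eqref{eq:flat},
\[ q_{i,j}+q_{i,j+1}+q_{i-1,j}=1 \]
for $(i,j)=(0,0)$ and for $1\le i\le3$, $0\le j\le4$. Fix such a $y$, and
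refer to this equation as $(i,j)$.
\begin{itemize}
\item Equations $(0,0)$, $(1,1)$, $(1,2)$ give
$q_{0,0}=q_{1,1}=q_{1,2}=q_{1,3}=0$. Then $(1,0)$ gives $q_{1,0}=1$.
\item Equations $(2,0)$, $(2,1)$, $(2,2)$, $(2,3)$ give in turn $q_{2,1}=0$,
$q_{2,2}=1$, $q_{2,3}=0$, $q_{2,4}=1$.
\item Equations $(3,2)$ and $(3,4)$ give $q_{3,3}=q_{3,4}=0$.
\end{itemize}
Now all three terms of equation $(3,3)$ vanish, a contradiction.
\end{proof}

Say that a $k$-tuplet \emph{meets} in a factor $Z$ if there is an $x$ such
that $\pi_1(x),\dots,\pi_k(x)$ all lie in $Z$. Cutting the root at $x$ shows
the following.
\begin{enumerate}
\item[$(**)$] If a $k$-tuplet in $XZY$ meets in $Z$, then it restricts to a
$k$-tuplet in $XZ$ that is unchanged on $X$, and to a $k$-tuplet in $ZY$ that
is unchanged on $Y$.
\end{enumerate}

We now define our words. Fix an integer $B>1$ with $B\equiv1\pmod k$, and put
\[ \Lambda=100kB,\qquad M=6B,\qquad E=4M. \]
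Suppose that $P$ and blocks $H_0,H_1,\dots$ are given. The words
$Z_i=0^{P\Lambda^i}$ will be called \emph{separators}. With a placeholder
symbol $H$, define
\[ T_0=H^{2E\Lambda+1},\qquad
   T_i=H^{E\Lambda^{i+1}}\,Z_i\,(T_{i-1}Z_i)^B\,H^{E\Lambda^{i+1}}
   \quad(i\ge1). \]
A \emph{word of type $i$} is obtained from $T_i$ by replacing the successive
symbols $H$ by $H_v,H_{v+1},\dots$ for some $v$. Let $m_i$ be its number of
blocks. Induction on $i$ gives
\[ \Lambda^i\le m_i\le3E\Lambda^{i+1},\qquad m_i\equiv1\pmod k, \]
and shows that the word has at most $(3B)^i$ separators, of total length at
most $3BP\Lambda^i$. Each of its $B+1$ separators $Z_i$ is immediately
preceded and followed by at least $E\Lambda^i$ consecutive blocks.

\begin{lemma}\label{lem:meet}
There is $\tau=\tau(k,B)\in(0,1/2)$ with the following property. Let $P$ and
the blocks satisfy Theorem~\textup{\ref{thm:rigid}(a)}, let
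$\Lambda^i\ge1/\tau$, let $W$ be of type $i$, and let $p,p'\ge0$. Suppose that
a $k$-tuplet in $0^pW0^{p'}$ misses at most $\tau m_i$ letters of $W$ and
splits all but at most $\tau m_i$ blocks. Then it meets in each of the $B+1$
separators $Z_i$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\tau\to0$. All
asymptotic notation refers to this sequence, with $k$ and $B$ fixed. Put
$N=P\Lambda^i$. At any cut between consecutive letters, let $s_j$ be the
number of letters taken so far by copy $j$, divided by $N$. Then
$s_1\ge\dots\ge s_k$. We only consider cuts at the ends of blocks and
separators.

A split block increases every $s_j$ by an amount between
$(1-\tau)\Lambda^{-i}$ and $(1+\tau)\Lambda^{-i}$. The other blocks have total
length at most $2kP\tau m_i=o(N)$. Hence, uniformly,
\begin{equation}\label{eq:speed}
 \text{any $t\Lambda^i$ blocks together increase each $s_j$ by $t+o(1)$.}
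\end{equation}
So between two cuts a difference $s_j-s_{j'}$ changes by at most $o(1)$ plus
$1/N$ times the total length of the separators between them. This change is
\begin{itemize}
\item at most $3B+o(1)$ for any two cuts in $W$;
\item $o(1)$ from the start of $W$ to the first $Z_i$, and from the last $Z_i$
to the end of $W$;
\item at most $\mu+o(1)$ across a factor of type $i-1$, where
$\mu=3B/\Lambda=3/(100k)$.
\end{itemize}

Let $\xi$ be the value of $s_1$ at the start of $W$. The first $\xi N$ letters
of the root are zeros. In the first split block, one of the copies $k-1$ and
$k$ takes a nonzero letter, so $s_{k-1}\ge\xi$ at the end of that block. The
block is among the first $\tau m_i+1$, so it precedes all separators and ends
within $o(N)$ letters of the start of $W$. Together with the mirror argument,
this gives
\begin{equation}\label{eq:ends}
 s_1-s_{k-1}=o(1)\text{ at the start of }W,\qquad
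 s_2-s_k=o(1)\text{ at the end of }W.
\end{equation}
As $k\ge3$, at every cut in $W$ we have
\[ s_1-s_k\le(s_1-s_{k-1})+(s_2-s_k)\le6B+o(1)=M+o(1). \]

Fix one of the separators $Z_i$. Represent the root by the function that
equals $1$ on $((x-1)/N,x/N]$ whenever its $x$th letter is $0$, and vanishes
elsewhere. Translate this function and all the $s_j$ so that $s_1=0$ just
before the separator. Along a subsequence, the values of $s_j$ just before and
just after the separator converge to numbers $a_j$ and $b_j$, and the
functions converge weak-$*$ in $L^\infty(\mathbb R)$ to a function $q$ with
$0\le q\le1$. We choose one subsequence that works for all $B+1$ separators.

The separator consists of $N$ zeros, of which $o(N)$ are missed. This
gives~\eqref{eq:run}. For $0<t<E$, the $\lfloor t\Lambda^i\rfloor$ blocks
after the separator contain $(t+o(1))N$ zeros, of which $o(N)$ are missed, and
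the same holds before it. By~\eqref{eq:speed},
\[ \sum_{j=1}^k\int_{a_j-t}^{a_j}q=t=\sum_{j=1}^k\int_{b_j}^{b_j+t}q . \]
Differentiating gives~\eqref{eq:flat}. So Claim~\ref{claim:run} is available
at each separator $Z_i$.

We show, from left to right, that at each of them
\begin{equation}\label{eq:forward}
 a_1-a_2\le\mu,\qquad a_1-a_{k-1}\le2\mu,\qquad
 b_1=b_2,\qquad b_1-b_{k-1}\le\mu .
\end{equation}
At the first separator the first two statements follow from~\eqref{eq:ends}.
At any separator the first two imply the last two by Claim~\ref{claim:run},
since $2\mu\le1/(16k)$. The last two imply the first two at the next
separator, since differences change by at most $\mu$ in between. This
proves~\eqref{eq:forward}.

Conditions \eqref{eq:run} and~\eqref{eq:flat} are preserved when $q(x)$, $a_j$,
$b_j$ are replaced by $q(-x)$, $-b_{k+1-j}$, $-a_{k+1-j}$. The same induction
from right to left therefore gives
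\[ a_2-a_k\le\mu,\qquad b_2-b_k\le2\mu \]
at each separator. With~\eqref{eq:forward}, we get $a_1-a_k\le2\mu$ and
$b_1-b_k\le2\mu$. Since $b_1-a_k\ge\max_j(b_j-a_j)\ge1/k$, it follows that
\[ b_k-a_1\ge\frac1k-4\mu>0 . \]
Thus, far enough along the subsequence, each separator $Z_i$ has a letter of
the root that no copy has reached before it and every copy has passed after
it. The tuplet then meets in all $B+1$ of them, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $B\equiv1\pmod k$ so large that $\log B/\log(100kB)>1-\eps$. Take
$\tau$ from Lemma~\ref{lem:meet}, and then $\eta$, $P$, $m_*$ and the blocks
from the Rigidity Lemma. As $\Lambda>3B$, there is $i_0$ such that for all
$i\ge i_0$,
\[ \Lambda^i\ge1/\tau,\qquad m_i\ge m_*,\qquad (3B)^i+2\le\eta m_i . \]
Let $D_i$ be the least number of letters of $W$ missed by a $k$-tuplet in
$0^pW0^{p'}$, over all $W$ of type $i$ and all $p,p'\ge0$. The number of ones
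in such a word is congruent to $m_i\equiv1\pmod k$, so $D_i\ge1$.

Let $i>i_0$, and consider a tuplet that misses at most $\eta m_i$ letters of
$W$. By the Rigidity Lemma it splits all but at most $\tau m_i$ blocks. By
Lemma~\ref{lem:meet} it meets in every separator $Z_i$. By $(**)$, for each of
the $B$ factors $W'$ of type $i-1$ it restricts to a tuplet in $Z_iW'Z_i$ that
misses the same letters of $W'$. So it misses at least $BD_{i-1}$ letters.
Therefore
\[ D_i\ge\min\{\eta m_i,\ BD_{i-1}\}. \]
Since $\eta m_i\ge B^i$, induction gives $D_i\ge B^{i-i_0}$ for $i\ge i_0$.

A word of type $i$ has length at most $2kPm_i+3BP\Lambda^i\le C\Lambda^i$,
where $C$ does not depend on $i$. Given a large $n$, take the largest $i$ with
$C\Lambda^i\le n$, and pad a word of type $i$ with zeros to length $n$. We
obtain
\[ g(n,k,k)\ge B^{i-i_0}=\Omega\bigl(n^{\log B/\log\Lambda}\bigr), \]
which exceeds $n^{1-\eps}$ for large $n$.
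\end{proof}

\section{$k$-tuplets over alphabets of more than $k$ letters}\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Since $\ell>k\ge2$, the Rigidity Lemma applies; take $\tau=1/3$. Given a large
$n$, let $m$ be least such that $S=H_0\cdots H_{m-1}$ has length at least $n$.
Blocks have length at most $2\ell P$, so $|S|\le n+2\ell P$ and
$m\ge n/(2\ell P)$.

Every block contains all $\ell>k$ letters, so no block can be split. By part
(b) of the lemma, every $k$-tuplet in $S$ misses more than $\eta m$ letters.
The prefix of $S$ of length $n$ therefore shows that
\[ g(n,k,\ell)\ge\frac{\eta}{2\ell P}\,n-2\ell P . \]
The last assertion of the theorem follows from this and~\eqref{eq:APP}.
\end{proof}

\section{Small alphabets and large $k$-tuplets}\label{sec:small}

For $\ell<k$ the Rigidity Lemma is not available. The copies can still be
forced to meet in a run, provided that it contains most occurrences of its
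letter. Runs of geometrically growing lengths were already used for the
logarithmic bound in~\cite{APP}; a third letter lets the construction branch.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Put $n_i=(4k+2)^i$. For $\{a,b,c\}=\{0,1,2\}$ define words of length $n_i$ by
\[ W_0(a,b)=c,\qquad W_{i+1}(a,b)=W_i(a,c)\,c^{4kn_i}\,W_i(c,b). \]
We claim that for all $p,p'\ge0$, every $k$-tuplet in $a^pW_i(a,b)b^{p'}$
misses at least $2^i$ letters of $W_i(a,b)$. For $i=0$ the only $c$ is missed.

Suppose that a tuplet in $a^pW_{i+1}(a,b)b^{p'}$ misses fewer than
$2^{i+1}\le2n_i$ letters of $W_{i+1}(a,b)$. Its root then contains at least
$(4kn_i-2n_i)/k\ge3n_i$ letters $c$. At most $2n_i$ occurrences of $c$ lie
outside the displayed factor $c^{4kn_i}$, so the tuplet meets in that factor.
By $(**)$ and induction it misses at least $2^i$ letters on each side, a
contradiction.

To finish, take the largest $i$ with $n_i\le n$, and pad $W_i(0,1)$ with zeros
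on the left to length $n$.
\end{proof}

\section{Concluding Remarks}

\subsection{The order of $g(n,k,k)$}
For $k\ge3$, Theorem~\ref{thm:main} and~\eqref{eq:APP} show that
$n/g(n,k,k)$ tends to infinity, but more slowly than any power of $n$. They do
not determine its rate of growth. Our proof gives no explicit rate, because
Lemma~\ref{lem:meet} relies on compactness. Is this ratio bounded by a power
of $\log n$?

\subsection{Fewer letters}
The proof of Theorem~\ref{thm:main} says nothing about binary twins. It needs
three letters in the Rigidity Lemma, and three copies to make the first $k-1$
overlap with the last $k-1$. For $3\le\ell<k$, Theorem~\ref{thm:small} gives a
polynomial lower bound, and we do not know for which such pairs
$g(n,k,\ell)=O(n^{1-c})$ holds with some $c>0$. For $\ell=2$ and $k\ge3$, we
cannot exclude that $g(n,k,2)=O(\log n)$.

\begin{thebibliography}{9}

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method},
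4th ed., Wiley, 2016, Chapter 5.

\bibitem{APP} M. Axenovich, Y. Person and S. Puzynina, \emph{A regularity
lemma and twins in words}, J. Combin. Theory Ser. A \textbf{120} (2013),
733--743; arXiv:1204.2180.

\bibitem{BR} A. Basu and A. Ruci\'nski, \emph{How far are ternary words from
shuffle squares?}, Ars Math. Contemp.

\bibitem{BZ} B. Bukh and L. Zhou, \emph{Twins in words and long common
subsequences in permutations}, Israel J. Math. \textbf{213} (2016), 183--209;
arXiv:1307.0088.

\bibitem{DGR} A. Dudek, J. Grytczuk and A. Ruci\'nski, \emph{Long twins in
random words}, Ann. Comb. \textbf{27} (2023); arXiv:2112.14197.

\bibitem{GPR} J. Grytczuk, B. Pawlik and A. Ruci\'nski, \emph{Shuffle squares
and ordered nest-free graphs}, arXiv:2503.22043.

\bibitem{HS} B. Haeupler and A. Shahrasbi, \emph{Synchronization strings:
codes for insertions and deletions approaching the Singleton bound},
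Proc. 49th ACM Symposium on Theory of Computing (2017), 33--46.

\bibitem{HP} X. He and L. Post, \emph{Asymptotically half of binary words are
shuffle squares}, arXiv:2512.12077.

\end{thebibliography}
\end{document}
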